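\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\define}[1]{{\bfseries\itshape #1}}

\title{Short Proofs for Planar and Poly-Arc Lombardi Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $k$-Lombardi drawing spaces the edges evenly around each vertex and uses at
most $k$ circular arcs for each edge. Duncan, Eppstein, Goodrich, Kobourov, and
L\"offler used circle packing and hyperbolic geometry to give all planar graphs
smooth crossing-free drawings with $k=3$. We prove their theorem by a short
explicit construction that starts from any straight-line drawing. We also give
a computer-free proof that their graph $G_8$ has no drawing with $k=1$.
\end{abstract}

\section{Introduction}

Lombardi drawings, named for the artist Mark Lombardi, were introduced by
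Duncan {\it et al.}~\cite{lombardi}. In a \define{Lombardi drawing} the
vertices are distinct points, each edge is a circular arc or a line segment,
and each vertex has \define{perfect angular resolution}: if its degree is $d$,
the tangents of consecutive edges are $2\pi/d$ apart. All our graphs are finite
and simple.

\paragraph{$k$-Lombardi Drawings.}
A \define{$k$-Lombardi drawing} allows each edge to be a chain of up to $k$
arcs or segments. It is \define{smooth} when the pieces join without corners,
and \define{pointed} otherwise. These notions come from Duncan, Eppstein,
Goodrich, Kobourov, and L\"offler~\cite{polyarc}, who motivated them with an
eight-vertex graph $G_8$ for which one arc per edge is too few. Their proof
tests every ordering of the edges by a floating-point computation. (There is
also a journal version~\cite{journal}; our comparisons are with the arXiv
text.)

\paragraph{Planar Lombardi Drawings.}
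The main result of~\cite{polyarc} is that three smoothly joined arcs per edge
suffice to draw any planar graph without crossings. The proof takes a circle
packing, splits the contact points of each disk into four groups by
perpendicular hyperbolic lines, draws arcs within the quadrants, and rounds the
resulting corners. The splitting step involves a limit of probability
distributions and a case analysis modulo four. The authors also suggest
perturbing each edge of a straight-line drawing into an arc, a segment, and an
arc, but leave that construction aside because of its complications.

We use this edge shape, but make all the middle segments vertical, so that
nothing has to be perturbed. Along a circle, the sine of the tangent angle is
an affine function of $x$. Showing that two of our arcs do not cross therefore
comes down to comparing two affine functions at the ends of an interval.

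\paragraph{New Results.}
We give three independent proofs of theorems from~\cite{polyarc}:
\begin{enumerate}
\item We show by hand that $G_8$ has no Lombardi drawing, treating all edge
orderings at once (Section~\ref{sec:non}).
\item As our main contribution, we construct planar smooth $3$-Lombardi
drawings of all planar graphs (Section~\ref{sec:smooth}). The only theorem we
quote for this is that planar graphs have straight-line drawings.
\item Since this construction bypasses the pointed $2$-Lombardi drawings that
the original proof produces on the way, we add a shortened derivation of those
(Section~\ref{sec:pointed}). Circle packing is used only there.
\end{enumerate}

\paragraph{Other Related Work.}
The closest construction to ours is that of Keszegh, Pach, and
P\'alv\"olgyi~\cite{kpp}, which extends one of Biedl and Kant~\cite{bk}. It
draws edges as three straight pieces with a vertical middle piece, and puts each
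vertex above a median incoming edge. Smooth orthogonal drawings~\cite{smooth}
combine arcs with axis-parallel segments, for degree at most four. Our
Lemma~\ref{lem:columns} is a form of the classical visibility
representation~\cite{rt,tt}; see Biedl~\cite{biedl} for conversions between
these and straight-line drawings. We include a proof, which rests on the
acyclicity of the left-to-right order of segments, a fact going back to Guibas
and Yao~\cite{gy}. Section~\ref{sec:non} turns a geometric incidence into a
vanishing sum of roots of unity, as Poonen and Rubinstein~\cite{pr} do for
diagonals of regular polygons.

Fewer arcs are known to suffice for special planar graphs: one for maximum
degree three~\cite{subcubic}, and two smoothly joined arcs for $4$-regular
graphs~\cite{knots}.

\section{A Non-Lombardi Graph}
\label{sec:non}

The graph $G_8$ is obtained from $K_5$ by attaching one leaf to one vertex and
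two leaves to another, so the vertices of the $K_5$ have degrees $4,4,4,5,6$.
We identify the plane with $\mathbb{C}$ and directions with unit complex
numbers. For distinct points $z_j,z_k$, let
$s_{jk}=s_{kj}=(z_j-z_k)/(\bar z_j-\bar z_k)$, the square of the direction from
one to the other. We need two classical properties. The first is the symmetry
of an arc, also used in~\cite{lombardi}, and the second is a case of
Desargues' involution theorem.

\begin{property}
\label{prop:arc}
If an arc leaves its endpoints $z_j$ and $z_k$ in directions $t$ and $t'$, then
$s_{jk}=-tt'$.
\end{property}

\begin{proof}
Let $c$ be the direction from $z_j$ to $z_k$. If $t=ce^{i\alpha}$, then by
symmetry $t'=-ce^{-i\alpha}$.
\end{proof}

\begin{property}
\label{prop:four}
For distinct points $z_1,\dots,z_4$, put $P=s_{12}s_{34}$, $Q=s_{13}s_{24}$,
and $R=s_{14}s_{23}$. Then
\[
(s_{14}+s_{23})(P-Q)+(s_{13}+s_{24})(R-P)+(s_{12}+s_{34})(Q-R)=0.
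\]
\end{property}

\begin{proof}
Translate so that $z_1=0$. For distinct $j,k\ge2$ we have $z_j=s_{1j}\bar z_j$
and $z_j-z_k=s_{jk}(\bar z_j-\bar z_k)$, so
$(s_{1j}-s_{jk})\bar z_j=(s_{1k}-s_{jk})\bar z_k$. Multiplying these equations
for $(j,k)=(2,3),(3,4),(4,2)$ gives
\[
(s_{12}-s_{23})(s_{13}-s_{34})(s_{14}-s_{24})
=(s_{13}-s_{23})(s_{14}-s_{34})(s_{12}-s_{24}),
\]
which expands to the stated identity.
\end{proof}

\begin{theorem}
There is no Lombardi drawing of $G_8$.
\end{theorem}

\begin{proof}
Suppose there is one, and send the vertex of degree five to infinity by a
M\"obius transformation. Its edges become rays with five equally spaced
directions. Rotate so that the ray from its leaf has direction $1$. The ray
from the vertex $z_1$ of degree six then has as its direction a primitive fifth
root of unity $\zeta$. Name the vertices of degree four $z_2,z_3,z_4$ so that
the ray from $z_j$ has direction $\zeta^j$.

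The edge from $z_j$ to $z_k$ leaves $z_j$ in a direction $\zeta^ju_{jk}$ with
$u_{jk}^{\deg z_j}=1$. By Property~\ref{prop:arc}, $s_{jk}=\zeta^{j+k}a_{jk}$,
where $a_{jk}=-u_{jk}u_{kj}$ is a twelfth root of unity. For $j,k\ge2$ we have
$a_{jk}^4=1$ and $a_{1k}^4=u_{1k}^4$. Now $1,u_{12},u_{13},u_{14}$ are distinct
sixth roots of unity, and $u\mapsto u^4$ is two-to-one on the sixth roots of
unity. Hence
\begin{equation}
\label{eq:three}
\text{no three of the numbers } 1,\ a_{12}^4,\ a_{13}^4,\ a_{14}^4
\text{ are equal.}
\end{equation}

As $\zeta^{10}=1$, we have $P=a_{12}a_{34}$, $Q=a_{13}a_{24}$,
$R=a_{14}a_{23}$, and Property~\ref{prop:four} reads
\[
(a_{14}+a_{23})(P-Q)+(a_{13}\zeta^4+a_{24}\zeta)(R-P)
+(a_{12}\zeta^3+a_{34}\zeta^2)(Q-R)=0.
\]
The coefficients of $1,\zeta,\dots,\zeta^4$ lie in $\mathbb{Q}(e^{2\pi i/12})$.
Over this field $\zeta$ has degree $\varphi(60)/\varphi(12)=4$, so its minimal
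polynomial is $1+X+\dots+X^4$. Thus the five coefficients are equal. If they
are zero, then $P=Q=R$, and taking fourth powers gives
$a_{12}^4=a_{13}^4=a_{14}^4$. Otherwise $a_{13}=a_{24}$ and $a_{12}=a_{34}$, so
$a_{12}^4=a_{13}^4=1$. Both cases contradict~\eqref{eq:three}.
\end{proof}

\section{Planar $k$-Lombardi Drawings}

\subsection{Smooth $3$-Lombardi drawings for planar graphs}
\label{sec:smooth}

We first give each edge its own vertical line, and then connect each vertex to
the lines of its edges. We use F\'ary's theorem~\cite{fary}: every planar graph
has a crossing-free drawing whose edges are line segments.

\begin{lemma}
\label{lem:columns}
The vertices of a planar graph can be numbered $y(v)=1,2,\dots$ and its edges
$x(e)=1,2,\dots$ so that the following holds. If an edge $e=ab$ \define{passes}
a vertex $v$, meaning that $y(a)<y(v)<y(b)$, then $x(e)$ is either smaller than
the numbers of all edges at $v$ or larger than all of them.
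\end{lemma}

\begin{proof}
Take a straight-line drawing, rotated so that the vertices have distinct
heights, and number the vertices from bottom to top. Write $e\prec f$ if some
horizontal line meets the interior of $e$ to the left of the interior of $f$.
Edges do not cross, so we never have both $e\prec f$ and $f\prec e$.

Suppose that $\prec$ has a cycle. On a shortest one, let $f$ be an edge whose
upper endpoint is lowest, and let $e\prec f\prec g$ be consecutive. Both $e$
and $g$ start below the top of $f$ and reach at least as high, so a horizontal
line just below the top of $f$ meets all three edges. Then $e\prec g$, and the
cycle can be shortened, a contradiction.

We can therefore number the edges so that $e\prec f$ implies $x(e)<x(f)$. If
$e$ passes $v$ on the left, then horizontal lines just above and just below $v$
show that $e\prec f$ for every edge $f$ at $v$. The other side is symmetric.
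\end{proof}

A \define{hook} is a circular arc that continues smoothly into a vertical ray.

\begin{lemma}
\label{lem:hooks}
Suppose we are given distinct numbers $x_1,\dots,x_k>0$, signs
$\sigma_1,\dots,\sigma_k\in\{\pm1\}$, and $k$ distinct directions pointing
strictly to the right. Then there are $k$ hooks that leave the origin, one in
each direction, and are otherwise disjoint. Apart from the origin, hook $j$
lies in the strip $0<x\le x_j$. Its ray lies on the line $x=x_j$, pointing up
if $\sigma_j=1$ and down if $\sigma_j=-1$.
\end{lemma}

\begin{proof}
Renumber so that the upward hooks come first, by increasing $x_j$, followed by
the downward hooks, by decreasing $x_j$. Let the given directions make angles
$\pi/2>\psi_1>\dots>\psi_k>-\pi/2$ with the positive $x$-axis.

On a circle of signed curvature $\kappa$, the tangent angle $\theta$ and arc
length $\ell$ satisfy $d\theta=\kappa\,d\ell$ and $dx=\cos\theta\,d\ell$, so
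$d(\sin\theta)=\kappa\,dx$. Start hook $j$ at angle $\psi_j$ with curvature
\[
\kappa_j=(\sigma_j-\sin\psi_j)/x_j .
\]
Its tangent angle obeys $\sin\theta_j(x)=\sin\psi_j+\kappa_jx$, so the arc
moves to the right until it becomes vertical at $x=x_j$, where
$\sin\theta_j=\sigma_j$. Attach the ray there. The arc is the graph of a
function $f_j$ on $[0,x_j]$ with $f_j(0)=0$ and slope $\tan\theta_j$.

Let $i<j$ and $m=\min(x_i,x_j)$. By our numbering,
\begin{equation}
\label{eq:away}
\text{either } m=x_i \text{ and } \sigma_i=1,
\qquad\text{or } m=x_j \text{ and } \sigma_j=-1.
\end{equation}
In both cases the affine function $\sin\theta_i-\sin\theta_j$ is positive at
$m$. It is also positive at $0$, and hence on all of $[0,m]$. So arc $i$ has
the larger slope throughout, and $f_i>f_j$ on $(0,m]$. By~\eqref{eq:away}, the
ray on the line $x=m$ points away from the other hook, and only one of the two
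hooks extends beyond this line. Thus they meet only at the origin.
\end{proof}

\begin{theorem}
\label{thm:main}
All planar graphs admit planar smooth $3$-Lombardi drawings.
\end{theorem}

\begin{proof}
Isolated vertices can be added at the end, so assume there are none. Number the
vertices and edges by Lemma~\ref{lem:columns}. At each vertex $v$ choose
$\deg v$ equally spaced directions, none vertical, and suppose that $k$ of them
point to the left. Choose $x(v)$ so that exactly $k$ of the numbers $x(e)$ of
the edges at $v$ are smaller than $x(v)$, and one of those edges has
$|x(e)-x(v)|=1/2$. Let $I_v$ be the smallest interval containing $x(v)$ and the
numbers of all edges at $v$. Edge numbers are integers, so
Lemma~\ref{lem:columns} gives $x(e)\notin I_v$ whenever $e$ passes $v$.

Put $v$ on the line $x=x(v)$, and apply Lemma~\ref{lem:hooks} to its right and
the mirror image of that lemma to its left. This gives each edge $e=vw$ a hook
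from $v$ whose ray lies on $x=x(e)$ and points up exactly when $y(w)>y(v)$. The
hooks at $v$ use the chosen directions, meet only at $v$, and have all their
$x$-coordinates in $I_v$.

Let $H$ exceed the vertical extent of the arc of every hook. Translate each
vertex $v$ vertically, with its hooks, to height $2Hy(v)$. Its arcs now lie in
the interior of the horizontal slab $S_v$ given by $|y-2Hy(v)|\le H$, and these
slabs are stacked one on the next. The two rays of an edge therefore point
toward each other along a common line. Draw the edge as its two arcs together
with the segment shared by its two rays. This is a smooth $3$-Lombardi drawing.

The slabs cover the drawing, so it remains to check planarity in each $S_v$.
There, the edges at $v$ follow the hooks of $v$, so they meet only at $v$. Any
other edge $e$ that meets $S_v$ passes $v$. It runs through the slab along its
own vertical line $x=x(e)$, which misses $v$ and its hooks because
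$x(e)\notin I_v$.
\end{proof}

Equal spacing played no part in the planarity argument, so the proof works for
any prescribed set of $\deg v$ distinct directions at each vertex $v$: choose
the vertical axis parallel to none of them. If arcs of finite radius are
preferred to segments, invert the drawing about a point that is not a vertex
and lies on none of its supporting lines and circles.

\subsection{Pointed $2$-Lombardi drawings for planar graphs}
\label{sec:pointed}

This subsection is not needed for Theorem~\ref{thm:main}. It keeps the circle
packing and the quadrants of~\cite{polyarc}, but finds the quadrants with a
cross-ratio, which removes the limit and the case analysis.

\begin{lemma}
\label{lem:disk}
Any $d$ distinct points on the boundary of a disk $D$ can be joined to some
interior point $v$ by arcs that run through the interior of $D$, meet only at
$v$, and have perfect angular resolution there.
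\end{lemma}

\begin{proof}
Choose a homeomorphism $q\colon\mathbb{R}/\mathbb{Z}\to\partial D$ such that
the given points are the points $q(j/d)$, and let
\[
g(t)=|q(t)-q(t+\tfrac14)|\cdot|q(t+\tfrac12)-q(t+\tfrac34)|.
\]
Since $g$ has period $\frac12$, the continuous function $g(t)-g(t+\frac14)$ is
negated by a shift of $\frac14$, and so vanishes at some $t_0$. Let $\tau$ be
the M\"obius transformation taking $q(t_0),q(t_0+\frac14),q(t_0+\frac12)$ to
$1,i,-1$, followed if necessary by inversion in the unit circle so that $D$
goes to the outside of that circle. Write $z_s=\tau(q(t_0+s))$. As $\tau$
preserves the absolute cross-ratio $g(t_0)/g(t_0+\frac14)=1$, the point
$z_{3/4}$ is equidistant from $1$ and $-1$. Hence $z_{3/4}=-i$.

It follows that $z_s$ and $e^{2\pi is}$ always lie in the same open quadrant or
on the same half-axis. The ray from $z_s$ in direction $e^{2\pi is}$ stays in
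that quadrant or half-axis and meets the unit disk only at $z_s$. If
$0<s<s'<\frac14$, the ray from $z_{s'}$ starts above and to the left of the ray
from $z_s$ and is steeper, so the two are disjoint. The other quadrants are
symmetric. The rays for $s=j/d-t_0$ meet at equal angles at infinity, and their
preimages under $\tau$ are the required arcs.
\end{proof}

\begin{theorem}
All planar graphs admit planar, possibly pointed, $2$-Lombardi drawings.
\end{theorem}

\begin{proof}
By Koebe's theorem~\cite{koebe}, the vertices can be represented by disks with
disjoint interiors that touch exactly when the vertices are adjacent. Apply
Lemma~\ref{lem:disk} to the contact points of each disk, and join the two arcs
at each contact point.
\end{proof}

\section{Conclusions}

Planar smooth $3$-Lombardi drawings need only a left-to-right order of the
edges and one explicit curvature at each end of each edge. We leave two
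questions:
\begin{enumerate}
\item Can the middle segments always be avoided? Which planar graphs have
planar smooth $2$-Lombardi drawings was asked in~\cite{polyarc}.
\item Can planar pointed $2$-Lombardi drawings also be obtained without circle
packing?
\end{enumerate}

\end{document}
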